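\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\CJ}{\mathcal J}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Hyperbolic spin-field system: a short construction]{A short construction of equivariant and self-similar standing waves for a hyperbolic spin-field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Nahmod and Zeng constructed equivariant standing waves of a Hamiltonian hyperbolic-hyperbolic spin-field system with target $\Sp$ or $\Hy$, in hyperbolic and in similarity variables, and found their behavior at infinity. We give a short, self-contained proof of their theorem. The profiles start from a power series and are controlled globally by comparing their height with its own mean. One corrected energy then gives the decay rate in all cases.
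\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the modified Ishimori system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=u\wedge(u_{xx}-u_{yy})+u_y\phi_x-u_x\phi_y,\\
&\phi_{xx}-\phi_{yy}=-2\langle u,u_x\wedge u_y\rangle .
\end{aligned}\right.
\end{equation}
The field $\phi(t,x,y)$ is real. The spin $u(t,x,y)$ takes values in a surface $N$, which is either
\[
\Sp=\{u_0^2+u_1^2+u_2^2=1\}\quad\text{or}\quad \Hy=\{u_0^2-u_1^2-u_2^2=1,\ u_0>0\}.
\]
We put $\ep=1$ in the first case and $\ep=-1$ in the second, and
\[
\langle u,v\rangle=\ep u_0v_0+u_1v_1+u_2v_2,\qquad u\wedge v=\operatorname{diag}(\ep,1,1)(u\times v).
\]

System \eqref{sys} is due to Martina {\it et al.} \cite{Martina}, who modified the spin model of Ishimori \cite{Ish} so as to obtain a Hamiltonian structure. For the Cauchy problem for systems of this family we refer to Hayashi and Saut \cite{HS} and, in the hyperbolic-elliptic case, to the recent work of Zhang and Zhou \cite{ZZ}.

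The system is invariant under rotations of the target and hyperbolic rotations of the plane. Waves with the latter symmetry were studied for the hyperbolic cubic Schr\"odinger equation by Kevrekidis, Nahmod and Zeng \cite{KNZ}, in the coordinates
\[
a=\sqrt{|x^2-y^2|},\qquad \alpha=\frac12\log\frac{|x+y|}{|x-y|}.
\]
These are defined in each of the four cones bounded by the cross $S=\{|x|=|y|\}$. Lu, Nahmod and Zeng \cite{LNZ} combined them with the approach to Schr\"odinger maps of \cite{DTZ,GSZ} and obtained the theorem below. To state it, let $\Gamma(s)=\sin s$ for $\Sp$, let $\Gamma(s)=\sinh s$ for $\Hy$, and let $F(s)=\int_0^s\Gamma$. Throughout the paper $k,c,b$ are arbitrary real numbers subject to
\[
-4(k^2+bk)>c^2,\qquad\text{and}\qquad \kappa=\sqrt{-(k^2+bk)-c^2/4}.
\]

\begin{mthm}
Let $\mu\neq0$. For either target, \eqref{sys} has a weak solution which is smooth off $S$, has a nonconstant and locally H\"older continuous spin, and is given in each cone by
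\begin{equation}\label{form}
\begin{aligned}
u&=\big(\Gamma_s(s),\ \Gamma(s)\cos(\beta+k\alpha+\mu t),\ \Gamma(s)\sin(\beta+k\alpha+\mu t)\big),\\
\phi&=c\alpha+b\log a-2k\int_0^aF(s(\rho))\,\frac{d\rho}{\rho}.
\end{aligned}
\end{equation}
Here $s=s(a)$ and $\beta=\beta(a)$ are smooth on $(0,\infty)$, $s(0)=0$, and both $s$ and $\beta+\frac c2\log a$ are locally $C^\kappa$ on $[0,\infty)$. As $a\to\infty$,
\[
s(a)=\begin{cases}\pi+O(a^{-1/2})&\text{if $N=\Sp$ and $\mu(x^2-y^2)>0$},\\
O(a^{-1/2})&\text{otherwise}.\end{cases}
\]

On $\{t\ne0\}$ there is also a weak solution with the same regularity, of the form \eqref{form} with $a/\sqrt{|t|}$ in place of $a$ and $\mu\log|t|$ in place of $\mu t$. Its spin lies at distance $O(|t|\,|x^2-y^2|^{-1})$ from a fixed circle in $N$.
\end{mthm}

Our purpose is to give a simpler proof. We also prove the detailed forms of the theorem, which are numbered Main Theorems \ref{M1}--\ref{M3} as in \cite{LNZ}.

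Two assertions in the arXiv version of \cite{LNZ} need correction, and we state them in corrected form. First, $\beta$ itself is there said to be $C^\kappa$ up to $a=0$. This is true when $c=0$ and impossible otherwise, as is also observed in \cite[\S4.2]{LNZ}; see Remark \ref{R:beta}. Second, a logarithmic phase is missing from one of the detailed expansions; see Remark \ref{R:log}. In similarity variables we obtain slightly more than \cite{LNZ}: the limit can be any sufficiently small circle about $(1,0,0)$, the same in all four cones.

The proof in \cite{LNZ}, which is the only one we know of, starts the profiles on an unstable manifold of a desingularized four-dimensional system. Their decay comes from successively improved energy estimates, carried out separately at the two poles. The limit in similarity variables requires three cases and an oscillatory integral. Finally, the cones are joined by a classification of the admissible jumps across $S$.

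Here the local profiles are given by one power series in the stereographic coordinate, and the rest depends on three observations.
\begin{enumerate}
\item Let $r$ be the radial variable and $M=\int_0^r2\rho F\,d\rho$. The energy and angular momentum identities compare $F$ with the means $M/(r^2\pm A)$, for a constant $A$, and each comparison makes the corresponding mean monotone. For standing waves one comparison holds, and it confines the profile. In similarity variables both hold, and $F$ is squeezed to a positive limit at the rate $r^{-2}$.
\item For standing waves, a multiple $aE$ of the energy has an explicit correction $I$ such that $\log(aE+I)$ has an integrable derivative. This gives convergence and the sharp rate in one step, for both poles and both targets.
\item In divergence form the normal fluxes vanish on $S$, so no jump conditions arise.
\end{enumerate}

The ansatz, the notion of weak solution, the profile equation and the two identities \eqref{energy}, \eqref{momentum} come from \cite{LNZ}. We derive what we need of them, and use no result of that paper. The power series is the classical method of Briot--Bouquet and Poincar\'e at a singular point, and correcting an energy by a cross term is a standard device for damped equations (see, e.g., \cite{HZ}). We do not consider the further topics of \cite{LNZ}, namely necessary jump conditions, radial waves and general surfaces of revolution.

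Section \ref{weak} gives a criterion for weak solutions, and Section \ref{coord} reduces both problems to one ODE. Standing waves are treated in Section \ref{standing} and similarity variables in Section \ref{similar}.

\section{Weak solutions}\label{weak}

In the characteristic coordinates $\xi=x+y$, $\eta=x-y$, the cross is $S=\{\xi\eta=0\}$ and \eqref{sys} has the divergence form
\begin{equation}\label{div}
\left\{\begin{aligned}
&u_t=2(u\wedge u_\eta-\phi u_\eta)_\xi+2(u\wedge u_\xi+\phi u_\xi)_\eta,\\
&\phi_{\xi\eta}=\langle u,u_\xi\wedge u_\eta\rangle .
\end{aligned}\right.
\end{equation}

\noindent{\bf Weak solution.} Let $\mathcal I$ be an open set of times. A pair $(u,\phi):\mathcal I\times\R^2\to N\times\R$ is a weak solution if $u$, $\nabla u$, $\phi$, $u\wedge\nabla u$, $\phi\nabla u$ and $\langle u,u_\xi\wedge u_\eta\rangle$ are locally integrable and \eqref{div} holds in the sense of distributions. This is the definition of \cite[\S2]{LNZ}. We write $e_0=(1,0,0)$.

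\begin{prop}\label{P:weak}
Let $(u,\phi)$ be a smooth solution of \eqref{sys} off $S$, with $u=e_0$ on $S$ and
\[
\phi=b_1\log|\xi|+b_2\log|\eta|+b_3(t)+\chi ,
\]
where $b_1,b_2$ are constants and $b_3$ is smooth. Suppose that for some $p>0$ the functions $f=u-e_0$ and $f=\chi$ satisfy
\begin{equation}\label{cross}
|f|+|\xi f_\xi|+|\eta f_\eta|+|\xi\eta f_{\xi\eta}|\le C|\xi\eta|^p,\qquad |u_t|\le C
\end{equation}
off $S$, uniformly on compact subsets of $\mathcal I\times\R^2$. Then $(u,\phi)$ is a weak solution and $u$ is locally H\"older continuous.
\end{prop}

\begin{proof}
Let $h$ be any of $u-e_0$, $\chi$, $\chi_\eta$, $u\wedge u_\eta$ and $\phi u_\eta$, with derivatives taken pointwise off $S$. By \eqref{cross} we have, locally,
\[
|h|+|\xi h_\xi|\le C|\xi|^p|\eta|^{p-1}\big(1+\big|\log|\xi|\big|+\big|\log|\eta|\big|\big).
\]
Thus $h$ and $h_\xi$ are locally integrable, and $h\to0$ as $\xi\to0$ for fixed $t$ and $\eta\neq0$. Integration by parts along each such line produces no boundary term at $\xi=0$. By Fubini's theorem, $h_\xi$ is therefore the distributional derivative of $h$. The same holds with $\xi$ and $\eta$ exchanged. It holds for $u_t$ as well, because $S$ does not move.

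The mixed derivative $(\phi-\chi)_{\xi\eta}$ vanishes as a distribution, and $|u_\xi||u_\eta|\le C|\xi\eta|^{2p-1}$ is locally integrable. So every term of \eqref{div} is the locally integrable function computed off $S$, and \eqref{div} holds. Finally, integrating the local bounds $|u_\xi|\le C|\xi|^{p-1}$, $|u_\eta|\le C|\eta|^{p-1}$ and $|u_t|\le C$ gives H\"older continuity with exponent $\min\{p,1\}$.
\end{proof}

\section{Coordinates and the equivariant ansatz}\label{coord}

\noindent{\bf Coordinates on the target.} Let $D$ be the covariant derivative on $N$. The map $\CJ X=u\wedge X$ rotates $T_uN$ by $\pi/2$ and commutes with $D$, and $\langle u,X\wedge X'\rangle=\langle\CJ X,X'\rangle$ for tangent vectors $X,X'$. We use polar coordinates
\[
u=\big(\Gamma_s(s),\Gamma(s)\cos\beta,\Gamma(s)\sin\beta\big),\qquad (s,\beta)\in\R^2,
\]
in which the metric is $ds^2+\Gamma^2d\beta^2$, and we write $R(\vartheta)$ for the rotation $\beta\mapsto\beta+\vartheta$. The height $F=\ep(1-u_0)\ge0$ is a smooth proper function on $N$. From now on $\nabla$ is the gradient on $N$. Since $\nabla F=\Gamma\p_s$ and $\Gamma_s=1-\ep F$,
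\begin{equation}\label{F}
\CJ\nabla F=\p_\beta,\qquad |\nabla F|^2=F(2-\ep F),\qquad D_X\nabla F=(1-\ep F)X .
\end{equation}

Near $e_0$ we also use the stereographic coordinate $z=(u_1+iu_2)/(1+u_0)$, which equals $\tan(s/2)e^{i\beta}$ on $\Sp$ and $\tanh(s/2)e^{i\beta}$ on $\Hy$. The metric is $4|dz|^2/(1+\ep|z|^2)^2$, so that $\CJ=i$ and
\begin{equation}\label{stereo}
F=\frac{2|z|^2}{1+\ep|z|^2},\qquad \nabla F=z,\qquad D\dot z=\ddot z-\frac{2\ep\bar z\dot z^2}{1+\ep|z|^2},
\end{equation}
where $D\dot z$ is the covariant acceleration of a curve.

\medskip
\noindent{\bf Hyperbolic coordinates.} With $\tau=\log a$, in every cone
\begin{equation}\label{fields}
\xi\p_\xi=\tfrac12(\p_\tau+\p_\alpha),\qquad \eta\p_\eta=\tfrac12(\p_\tau-\p_\alpha).
\end{equation}
Hence off $S$ the system reads
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&\xi\eta\,u_t=\CJ(D_\tau u_\tau-D_\alpha u_\alpha)+\phi_\tau u_\alpha-\phi_\alpha u_\tau,\\
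&\phi_{\tau\tau}-\phi_{\alpha\alpha}=-2\langle\CJ u_\tau,u_\alpha\rangle .
\end{aligned}\right.
\end{equation}

\medskip
\noindent{\bf The profile equation.} In each cone we look for a curve $W(r)$ in $N$, the \emph{profile}, and set
\begin{equation}\label{ansatz}
u=R\big(k\alpha+\vartheta(t)\big)W(r),\qquad
\phi=c\alpha+b\log r-2k\int_0^rF(W(\rho))\,\frac{d\rho}\rho .
\end{equation}
The two kinds of waves, together with two auxiliary parameters $\nu$ and $m$, are given by
\[
\begin{array}{lllll}
\text{(I)}& r=a, & \vartheta=\mu t, & \nu=0, & m=\mu\operatorname{sgn}(\xi\eta);\\[3pt]
\text{(II)}& r=a/\sqrt{|t|}, & \vartheta=\mu\log|t|, & \nu=\operatorname{sgn}(t\xi\eta), & m=\nu\mu .
\end{array}
\]
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. Omitting the rotation, we find from \eqref{F} that in both cases
\begin{gather*}
u_\tau=\dot W,\qquad u_\alpha=k\CJ\nabla F,\qquad D_\alpha u_\alpha=-k^2(1-\ep F)\nabla F,\\
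\xi\eta\,u_t=r^2\big(m\CJ\nabla F-\tfrac\nu2\dot W\big),\qquad \phi_\tau=b-2kF,\qquad\phi_\alpha=c .
\end{gather*}
Both sides of the second equation in \eqref{hyp} equal $-2k\dot F$. The first equation, multiplied by $-\CJ$, becomes
\begin{equation}\label{ode}
D\dot W+(G_F-mr^2)\nabla F+\big(c-\tfrac\nu2r^2\big)\CJ\dot W=0,
\end{equation}
where
\[
G=(k^2+bk)F-\big(1+\tfrac\ep2\big)k^2F^2,\qquad G_F=k^2+bk-(2+\ep)k^2F .
\]

The poles ($e_0$, and also $-e_0$ on $\Sp$) are constant solutions of \eqref{ode}. By uniqueness, a nonconstant solution can reach a pole at some $r_1>0$ only with nonzero velocity. Then $W_1+iW_2=(r-r_1)f(r)$ with $f$ smooth and $f(r_1)\ne0$. Its polar coordinates thus continue smoothly through $r_1$, by $\Gamma(s)=\pm(r-r_1)|f|$ and $e^{i\beta}=\pm f/|f|$. We always use this continuation, in which $s$ may change sign.

\section{Equivariant standing waves}\label{standing}

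The profiles that we construct have the regularity
\begin{equation}\label{reg}
s,\beta\in C^\infty(0,\infty),\qquad s(0)=0,\qquad s,\ \beta+\tfrac c2\log r\in C^\kappa_{loc}[0,\infty).
\end{equation}
Recall that in case (I) we have $m=\mu$ in the horizontal cones and $m=-\mu$ in the vertical ones.

\begin{mainthm}\label{M1}
For $\mu\ne0$ there is a weak solution on $\R\times\R^2$ of the form \eqref{ansatz}, case {\rm(I)}. It is smooth off $S$, and its spin is locally H\"older continuous and equals $e_0$ on $S$. The profiles agree in opposite cones and satisfy \eqref{reg}. Moreover, as $a\to\infty$:
\begin{enumerate}
\item if $m<0$, then $s\not\equiv0$ and $s(a)=O(a^{-1/2})$;
\item if $m>0$ and $N=\Sp$, then $s(a)=\pi+O(a^{-1/2})$;
\item if $m>0$ and $N=\Hy$, then $s\equiv0$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{M2}
Let $\omega=\sqrt{|\mu|}$. For each nonconstant profile in Main Theorem \ref{M1} there are $E_\infty>0$ and $\theta_0\in\R$ such that the following holds as $a\to\infty$, with
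\begin{equation}\label{theta}
\theta(a)=\theta_0+\omega a-\frac{\ep E_\infty}{8\omega}\log a .
\end{equation}
\begin{enumerate}
\item If $m<0$, then
\[
s'+i\omega s=\sqrt{\frac{2E_\infty}a}\,e^{i\theta}+O(a^{-3/2}),\qquad
\Gamma\beta'=-\frac{c\,s}{2a}+O(a^{-5/2}).
\]
\item If $m>0$, $N=\Sp$ and $c\neq0$, then $E_\infty\ge2\omega|c|$. With $B=\sqrt{E_\infty^2-4\omega^2c^2}$ and $Q=\sqrt{E_\infty-B\cos2\theta}$,
\[
\big(\pi-s,\ s',\ \Gamma\beta'\big)=\frac1{\sqrt a}\Big(\frac Q\omega,\ -\frac{B\sin2\theta}Q,\ -\frac{2c\omega}Q\Big)+O(a^{-3/2}).
\]
\end{enumerate}
\end{mainthm}

The constant profile in part (3) of Main Theorem \ref{M1} is also the choice made in \cite{LNZ}. The two alternatives of \cite[Main Theorem 2(2)]{LNZ} correspond to $B=0$ and $B>0$.

Subsections \ref{SS:pre}--\ref{SS:pde} prove Main Theorem \ref{M1}. Unless otherwise stated we allow any $(m,\nu)$, so that the results apply in Section \ref{similar} too. Subsection \ref{SS:exp} proves Main Theorem \ref{M2} and is not needed for the theorem of the introduction.

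\subsection{Preliminaries}\label{SS:pre}
Along a solution of \eqref{ode} put
\[
K=\tfrac12|\dot W|^2,\qquad P=\langle\dot W,\CJ\nabla F\rangle=\Gamma^2\dot\beta .
\]
Pairing \eqref{ode} with $\dot W$ and with $\CJ\nabla F$, and using \eqref{F}, gives
\begin{equation}\label{laws}
\dot K+\dot G=mr^2\dot F,\qquad \dot P+c\dot F=\tfrac\nu2r^2\dot F .
\end{equation}
Suppose that $W\to e_0$ and $\dot W\to0$ as $r\to0$, and let $M(r)=\int_0^r2\rho F\,d\rho$. Then \eqref{laws} integrates to
\begin{align}
K+G&=m\,(r^2F-M),\label{energy}\\
P+cF&=\tfrac\nu2\,(r^2F-M).\label{momentum}
\end{align}
By \eqref{energy}, a bound for $F$ on a bounded interval keeps $(W,\dot W)$ in a compact set. Hence \emph{the solution continues as long as $F$ stays bounded}.

\begin{rem}\label{R:beta}
Let $\nu=0$ and $c\ne0$, and let $W$ be any nonconstant solution with $s\to0$ as $r\to0$. By \eqref{laws}, $\Gamma^2\dot\beta+cF$ is constant. As $r\to0$, $\dot\beta$ tends to $-c/2$ if this constant is zero, and to $\pm\infty$ otherwise. So $\beta$ is unbounded, and the logarithm in \eqref{reg} cannot be omitted.
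\end{rem}

\subsection{Profiles near $r=0$}\label{SS:local}

\begin{prop}\label{P:local}
Let $\lambda=\kappa-ic/2$. There are $r_0>0$ and a convergent power series $H(X_1,X_2)$, with complex coefficients and $H(0,0)=1$, such that for all $\delta\in[0,1]$
\begin{equation}\label{series}
z=\delta\,r^\lambda H(r^2,\delta^2r^{2\kappa})
\end{equation}
solves \eqref{ode} on $(0,r_0]$.
\end{prop}

\begin{proof}
By \eqref{stereo}, equation \eqref{ode} is
\[
\ddot z+ic\dot z+(k^2+bk)z=r^2\Big(mz+\frac{i\nu}2\dot z\Big)+2\bar z\,\frac{\ep\dot z^2+(2+\ep)k^2z^2}{1+\ep|z|^2},
\]
and $\lambda^2+ic\lambda+k^2+bk=0$. On functions of $(X_1,X_2)=(r^2,\delta^2r^{2\kappa})$ the dot acts as $\Lambda=2X_1\p_{X_1}+2\kappa X_2\p_{X_2}$. With $g=\Lambda H$, it therefore suffices to solve
\begin{equation}\label{fixed}
\begin{aligned}
(\Lambda+2\kappa)g={}&X_1\Big(mH+\frac{i\nu}2(\lambda H+g)\Big)\\
&+2X_2\bar H\,\frac{\ep(\lambda H+g)^2+(2+\ep)k^2H^2}{1+\ep X_2H\bar H},
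\end{aligned}
\end{equation}
where the bar conjugates the coefficients.

Consider the Banach algebra of series $\sum h_{jl}X_1^jX_2^l$ with norm $\sum|h_{jl}|\sigma^{j+l}$. The operator $\Lambda$ multiplies $h_{jl}$ by $2j+2\kappa l$. On series without constant term, $\Lambda^{-1}$ and $(\Lambda+2\kappa)^{-1}$ are thus bounded independently of $\sigma$. Let $g$ range over the closed unit ball of this subspace, and put $H=1+\Lambda^{-1}g$. The right side of \eqref{fixed} has no constant term. Its norm and its Lipschitz constant in $g$ are $O(\sigma)$, because $\|X_1\|=\|X_2\|=\sigma$. For small $\sigma$ the contraction principle gives a solution, and we choose $r_0$ with $r_0^2,r_0^{2\kappa}<\sigma$.
\end{proof}

We denote by $W^\delta$ the maximal extension of \eqref{series}. It has three immediate properties.
\begin{enumerate}
\item[(a)] For every $j\ge0$, $(r\p_r)^j(W^\delta-e_0)=O(r^\kappa)$ as $r\to0$. In particular, \eqref{energy} and \eqref{momentum} hold.
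\item[(b)] If $W^\delta$ is global, it satisfies \eqref{reg}. Indeed, near $r=0$ the function $s$ equals $2\arctan(\delta r^\kappa|H|)$ or $2\operatorname{artanh}(\delta r^\kappa|H|)$, and $\beta+\frac c2\log r=\arg H$. These are smooth functions of $(r,r^\kappa)$. For $W^0\equiv e_0$ we take $\beta=-\frac c2\log r$.
\item[(c)] $W^\delta(r)$ depends continuously on $\delta$. On any bounded interval $(0,r_1]$, the profile $W^\delta$ exists for small $\delta$ and tends uniformly to $e_0$ as $\delta\to0$. This follows from \eqref{series} up to $r_0$, and from continuous dependence on initial data beyond $r_0$.
\end{enumerate}

\subsection{Global existence and confinement}\label{SS:global}
For a constant $A>0$ define the two means
\begin{equation}\label{means}
M_\pm=\frac{M}{r^2\pm A},\qquad\text{so that}\qquad M_\pm'=\frac{2r}{r^2\pm A}\,(F-M_\pm).
\end{equation}

\begin{lemma}\label{L:mean}
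\begin{enumerate}
\item Suppose that $\delta>0$ and that $r^2F-M\ge-AF$ along $W^\delta$. Then $F\ge M_+>0$, and $M_+$ is nondecreasing.
\item Suppose that along every $W^\delta$ we have $r^2F-M\le AF$ wherever $F\le2$. Then there is $\delta_0>0$ such that, for $\delta\le\delta_0$, the profile $W^\delta$ is global and $F\le1$. For $r\ge\sqrt{2A}$ we have $F\le M_-\le1$, and $M_-$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the hypothesis says that $F\ge M_+$, so $M_+'\ge0$ by \eqref{means}. Also $M>0$, since $F>0$ for small $r$.

In (2), let $r_1=\sqrt{2A}$. By (c) we can choose $\delta_0$ so that $F\le\frac12$ on $(0,r_1]$ whenever $\delta\le\delta_0$. Then $M_-(r_1)\le1$. Beyond $r_1$, and as long as $F\le2$, the hypothesis says that $F\le M_-$. Hence $M_-'\le0$ and $F\le M_-\le1$. So $F$ never reaches $2$, and the profile is global.
\end{proof}

\begin{cor}\label{C:conf}
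Let $\nu=0$. If $m<0$ and $\delta>0$ is small, then $W^\delta$ is global and $F\le1$. If $m>0$, $N=\Sp$ and $\delta>0$, then $W^\delta$ is global, $F>0$, and $\inf_{r\ge1}F>0$.
\end{cor}

\begin{proof}
Choose $A$ with $|G|\le A|m|F$ for $0\le F\le2$. Since $K\ge0$, identity \eqref{energy} gives $m(r^2F-M)\ge-A|m|F$ wherever $F\le2$. If $m<0$, apply part (2) of the lemma. If $m>0$ and $N=\Sp$, then $F\le2$ everywhere, so the profile is global and part (1) applies.
\end{proof}

\subsection{Asymptotic behavior near $a=\infty$}\label{SS:decay}
Let $\nu=0$ and $r=a$, and fix a profile as in Corollary \ref{C:conf}. Constants may now depend on this profile, and all estimates are for $a\ge1$. We measure height from the expected limit by setting
\[
Y=\begin{cases}F&\text{if }m<0,\\2-F&\text{if }m>0,\end{cases}\qquad U=2-\ep Y .
\]
By the corollary, $U$ lies between two positive constants. In both cases \eqref{F} gives $|\nabla Y|^2=YU$ and $D_X\nabla Y=(1-\ep Y)X$. Put
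\[
\omega=\sqrt{|m|},\quad v=|W'|^2,\quad E=\frac v2+\omega^2Y,\quad I=\frac{Y'}U,\quad T=\frac vU-\omega^2Y .
\]

\begin{lemma}\label{L:ident}
Along the profile,
\begin{align}
E'&=-v/a-G'/a^2,\label{E}\\
(Y')^2&=YUv-c^2F^2/a^2,\label{Y}\\
I'+I/a&=T+O(Y/a^2).\label{I}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{E} restates the first law in \eqref{laws}. For \eqref{Y}, note that $\dot F^2+P^2=|\nabla F|^2|\dot W|^2$ and that $P=-cF$ by \eqref{momentum}.

Next write $\nabla Y=\pm\nabla F$, so that $m=\mp\omega^2$. Pairing \eqref{ode} with $\nabla Y$ gives
\[
Y''+Y'/a=(1-\ep Y)v-\omega^2YU\mp a^{-2}(G_FYU+c^2F).
\]
Together with \eqref{Y}, this yields
\[
I'+\frac Ia=\frac{Y''+Y'/a}U+\frac{\ep(Y')^2}{U^2}
=T-\frac1{a^2}\Big(\pm G_FY+\frac{c^2F(\ep F\pm U)}{U^2}\Big).
\]
The product $F(\ep F\pm U)$ equals $2Y$ if $m<0$ and vanishes if $m>0$. This proves \eqref{I}.
\end{proof}

\begin{prop}\label{P:decay}
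There is $E_\infty>0$ such that $aE=E_\infty+O(1/a)$.
\end{prop}

\begin{proof}
By \eqref{E}, $(E+G/a^2)'=-v/a-2G/a^3$. Since $G$ is bounded and $E\ge0$,
\begin{equation}\label{diss}
\int_1^\infty\frac va\,da<\infty .
\end{equation}
In fact $E>0$ everywhere, because the profile is never at rest at a pole. By \eqref{Y}, each of $Y'$, $I$ and $G'$ is $O(E)$. In particular $aE+I\ge aE/2$ for large $a$.

Since $E-v+T=\ep Yv/(2U)$, identities \eqref{E} and \eqref{I} give
\begin{equation}\label{key}
(aE+I)'=\frac{\ep Yv}{2U}+O\Big(\frac Ea\Big)=aE\cdot O\Big(\frac va+\frac1{a^2}\Big).
\end{equation}
By \eqref{diss}, the derivative of $\log(aE+I)$ is integrable at infinity. So $aE+I$ has a limit $E_\infty\in(0,\infty)$, and $E$, $v$, $I$ are $O(1/a)$. The right side of \eqref{key} is then $O(a^{-2})$, which gives the stated error.
\end{proof}

\subsection{Standing waves of the spin-field system}\label{SS:pde}

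\begin{lemma}\label{L:glue}
In case {\rm(I)} or {\rm(II)}, choose a global profile $W^\delta$ for each of the two values of $(m,\nu)$. Then \eqref{ansatz}, with $u=e_0$ on $S$, is a weak solution for $t\in\R$ or for $t\neq0$, respectively. It is smooth off $S$, and its spin is locally H\"older continuous.
\end{lemma}

\begin{proof}
By Section \ref{coord} it is a smooth solution off $S$. The field has the form required in Proposition \ref{P:weak}, with
\[
b_1=\frac{b+c}2,\qquad b_2=\frac{b-c}2,\qquad \chi=-2k\int_0^rF\,\frac{d\rho}\rho,
\]
and with $b_3=0$ in case (I) and $b_3=-\frac b2\log|t|$ in case (II). By (a), $u_t$ is locally bounded, and $u-e_0$, $\chi$ and all their derivatives in $(\tau,\alpha)$ are $O(r^\kappa)$ for bounded $r$, uniformly in $\alpha$. By \eqref{fields}, this gives \eqref{cross} with $p=\kappa/2$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Take $W^0\equiv e_0$ if $m>0$ and $N=\Hy$, and otherwise take a profile from Corollary \ref{C:conf}. Lemma \ref{L:glue} and (b) give a weak solution with the stated regularity.

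If $m<0$, then $F\le1$ keeps $s$ in $[-\pi/2,\pi/2]$, so $Y$ is comparable to $s^2$. If $m>0$ and $N=\Sp$, then $F>0$ keeps $s$ in $(0,2\pi)$, so $Y=1-\cos(\pi-s)$ is comparable to $(\pi-s)^2$. In both cases $Y=O(1/a)$ by Proposition \ref{P:decay}.
\end{proof}

\subsection{Asymptotic expansions}\label{SS:exp}
The correction $I$ satisfies a linear equation up to an integrable error, and this determines the phase.

\begin{proof}[Proof of Main Theorem \ref{M2}]
By Proposition \ref{P:decay}, all of $v$, $Y$, $Y'$, $I$, $T$ are $O(1/a)$, and
\[
\tilde E:=\frac vU+\omega^2Y=\frac{E_\infty}a+O(a^{-2}).
\]
From \eqref{E} we have $v'=-2v/a-2\omega^2Y'+O(a^{-3})$. We use this and $Y'=UI$ to differentiate $T$. With \eqref{I}, we obtain
\[
(aI)'=aT+O(a^{-2}),\qquad (aT)'=-(4\omega^2-\ep\tilde E)\,aI-\tilde E+O(a^{-2}).
\]
Let $\Omega=2\theta'=2\omega-\ep E_\infty/(4\omega a)$. Then $\Omega^2=4\omega^2-\ep\tilde E+O(a^{-2})$, and so
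\[
Z=aT+i\Big(\Omega aI+\frac{E_\infty}{2\omega a}\Big)\quad\text{satisfies}\quad Z'=i\Omega Z+O(a^{-2}).
\]
Thus $e^{-2i\theta}Z$ converges at the rate $1/a$. We choose $\theta_0$ so that its limit $B$ is real and nonnegative. Since $U=2+O(1/a)$, this means that
\begin{equation}\label{Z}
a\Big(\frac v2-\omega^2Y+i\omega Y'\Big)=Be^{2i\theta}+O(1/a).
\end{equation}
Taking absolute values and using \eqref{Y}, we find $B^2=E_\infty^2-\omega^2c^2\lim F^2$. Note also that $\Gamma\beta'=-cF/(a\Gamma)$ by \eqref{momentum}.

Let $m<0$. Then $F\to0$, so $B=E_\infty$. The expansion $F/\Gamma=s/2+O(s^3)$ gives the formula for $\Gamma\beta'$, and shows that $v=(s')^2+O(a^{-3})$. Hence \eqref{Z} reads
\[
\frac a2(s'+i\omega s)^2=E_\infty e^{2i\theta}+O(1/a).
\]
A continuous square root gives (1), after adding $\pi$ to $\theta_0$ if necessary.

Let $m>0$ and $c\neq0$. Then $F\to2$, so $B^2=E_\infty^2-4\omega^2c^2$ and $Q$ is bounded away from zero. By \eqref{Y}, $Y$ never vanishes, so $d=\pi-s$ is positive. We have $Y=d^2/2+O(a^{-2})$ and $Y'=dd'+O(a^{-2})$. Subtracting the real part of \eqref{Z} from $aE$, and taking its imaginary part, we get
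\[
\omega^2ad^2=Q^2+O(1/a),\qquad \omega a\,dd'=B\sin2\theta+O(1/a).
\]
Together with $F/\Gamma=2/d+O(d)$, this proves (2).
\end{proof}

\begin{rem}\label{R:log}
In \cite[Main Theorem 2]{LNZ} the logarithm in \eqref{theta} appears in part (1) but not in part (2). It belongs in both. Indeed, in the equation for the phase in \cite[\S4.5]{LNZ}, which corresponds to our $2\theta$, the coefficient of $1/a$ has mean $-E_\infty/(4\omega)$.
\end{rem}

\section{Standing waves in similarity variables}\label{similar}

We turn to case (II), where $r=a/\sqrt{|t|}$, $\nu=\pm1$ and $m=\nu\mu$.

\begin{mainthm}\label{M3}
For any $\mu\in\R$ and any sufficiently small $s_\star>0$, there is a weak solution on $\{t\neq0\}$ of the form \eqref{ansatz}, case {\rm(II)}. It is smooth off $S$, and its spin is locally H\"older continuous and equals $e_0$ on $S$. The profiles agree in opposite cones and satisfy \eqref{reg}. In every cone and for both signs of $t$,
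\[
s(r)=s_\star+O(r^{-2}),\qquad |W'(r)|=O(r^{-1})\qquad\text{as }r\to\infty .
\]
\end{mainthm}

\subsection{Existence of the profiles}
Fix $\nu=\pm1$. In this subsection the constants do not depend on $\delta$. Eliminating $r^2F-M$ between \eqref{energy} and \eqref{momentum} gives the first integral of \cite[\S5.2]{LNZ},
\[
K+G=2\mu(P+cF).
\]
Wherever $F\le2$ we have $|G|\le CF$ and $P^2\le2K|\nabla F|^2\le8KF$. Hence $K\le C\sqrt{KF}+CF$, and so $K+|P|\le CF$. Now \eqref{momentum} provides a constant $A$ such that
\[
|r^2F-M|\le AF\qquad\text{wherever }F\le2 .
\]
By Lemma \ref{L:mean}(2), for $\delta\le\delta_0$ the profile $W^\delta$ is global and $F\le1$. In particular $K$ is bounded, that is, $|W'|=O(1/r)$.

\subsection{Asymptotic behavior near $r=\infty$}
Let $0<\delta\le\delta_0$. Since $F\le1$, both parts of Lemma \ref{L:mean} apply. For $r\ge\sqrt{2A}$ they give
\[
0<M_+\le F\le M_-\le1,\qquad M_--M_+=\frac{2A\,M_-}{r^2+A}\le\frac{2A}{r^2},
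\]
with $M_+$ nondecreasing and $M_-$ nonincreasing. The two means therefore have a common limit $F_\star(\delta)\in(0,1]$, which lies between them. Thus
\begin{equation}\label{rate}
|F(W^\delta(r))-F_\star(\delta)|\le 2A/r^2 .
\end{equation}
Since $0<F\le1$, the coordinate $s$ stays in $(0,\pi/2]$, where it is a smooth function of $F$. So $s$ converges to a positive limit at the rate $r^{-2}$.

It remains to prescribe this limit. Put $F_\star(0)=0$. By (c) and the uniform bound \eqref{rate}, $F_\star$ is continuous on $[0,\delta_0]$, so it takes every sufficiently small positive value. Given a small $s_\star>0$, we choose for each sign of $\nu$ a value of $\delta$ with $F_\star(\delta)=F(s_\star)$. Lemma \ref{L:glue} and (b) now complete the proof of Main Theorem \ref{M3}. \qed

\medskip
The distance from the spin to the circle $\{s=s_\star\}$ is $|s(r)-s_\star|$, and $r^{-2}=|t|\,|x^2-y^2|^{-1}$. Hence Main Theorems \ref{M1} and \ref{M3} together give the Main Theorem of the introduction.

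\end{document}
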